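\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[The Gelfond exponent of order two]{$L^\infty$-estimation of generalized Thue--Morse sums with quadratic phases and two-step nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_n=e^{2\pi i cS_q(n)}$, where $S_q$ is the sum of digits in base $q$. Fan, Schmeling and Shen determined the exponent $\gamma=\gamma(q;c)$ for which the correlations of $(t_n)_{n<N}$ with linear phases have maximal order $N^\gamma$. We prove the bound $O(N^{\max(\gamma,3/4)})$ for the correlations with all quadratic phases, and with smooth two-step nilsequences of any dimension. It follows that the Gelfond exponent of order two equals $\gamma(q;c)$ for all $q\ge3$ and all $c$, and equals $\log3/\log4$ for the classical Thue--Morse sequence. On a progression of modulus $m$ we gain a factor $m^{-1/2}$, and in this form the exponent $\max(\gamma,3/4)$ is optimal for all $q\ge2$ and all $c$.
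\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix an integer $q\ge2$ and a real number $c$. Write $e(x)=e^{2\pi ix}$, and let $S_q(n)$ be the sum of the base $q$ digits of $n$. The generalized Thue--Morse sequence and its trigonometric polynomials are
$$
t_n=t_n^{(q;c)}=e(cS_q(n)),\qquad \sigma_N(x)=\sum_{n=0}^{N-1}t_ne(nx).
$$
The classical Thue--Morse sequence is $t^{(2;1/2)}$. Everything below rests on the identity
\begin{equation}\label{mult}
t_{n+q^ja}=t_nt_a\qquad(0\le n<q^j,\ a\ge0).
\end{equation}

The \emph{Gelfond exponent of order $d$}, denoted by $\gamma_d(q;c)$, is the infimum of the numbers $\tau$ such that
$$
\sup_{p\in\R[x],\ \deg p\le d}\ \Big|\sum_{n=0}^{N-1}t_ne(p(n))\Big|=O(N^\tau)
$$
(see \cite{F,FK}). We abbreviate $\gamma=\gamma(q;c)=\gamma_1(q;c)$. Gelfond \cite{G} showed that $\gamma(2;1/2)=\log3/\log4$. Fan, Schmeling and Shen \cite{FSS} expressed every $\gamma(q;c)$ as an integral against a Sturmian measure. They also proved \cite[Main Theorem and Theorem 4.1]{FSS} that there is a constant $C_0=C_0(q)$ such that, for all $c$,
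\begin{equation}\label{linear}
\|\sigma_{q^k}\|_\infty\le C_0\,q^{k\gamma}\qquad(k\ge0).
\end{equation}
In the other direction, $\|\sigma_{q^k}\|_\infty\ge q^{k\gamma}$, because these norms are submultiplicative in $k$.

Both \cite{FSS} and \cite{FK} point out that the exponents $\gamma_d$ with $d\ge2$ are unknown, and \cite{FK} notes that this is so even for the classical sequence. Our main result extends \eqref{linear} to order two, without a loss of $N^\eps$. Put
$$
\theta=\theta(q;c)=\max\{\gamma(q;c),\,3/4\}.
$$
By a two-step nilmanifold we mean a quotient $G/\Gamma$, where $G$ is a connected, simply connected Lie group with $[G,G]$ central and $\Gamma$ is a discrete cocompact subgroup. We write $\|c\|$ for the distance from $c$ to $\Z$.

\medskip
\noindent{\bf Main Theorem.} {\em Let $q\ge2$ and $c\in\R$.

{\rm(1)} There is a constant $C=C(q)$ such that, for all integers $1\le m\le N$ and $a$, and all $\alpha,x\in\R$,
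\begin{equation}\label{main1}
\Big|\sum_{\substack{0\le n<N\\ n\equiv a\ (m)}}t_ne(\alpha n^2+nx)\Big|\le C\,\frac{N^\theta}{\sqrt m}.
\end{equation}
For no pair $(q,c)$ can $\theta$ be replaced by a smaller number.

{\rm(2)} For every two-step nilmanifold $G/\Gamma$ there is a constant $C=C(q,G/\Gamma)$ such that, for all $m,N,a,\alpha,x$ as above, all $g\in G$, $y\in G/\Gamma$ and all $F\in C^{\dim G+1}(G/\Gamma)$,
\begin{equation}\label{main2}
\Big|\sum_{\substack{0\le n<N\\ n\equiv a\ (m)}}t_ne(\alpha n^2+nx)F(g^ny)\Big|\le C\,\|F\|_{C^{\dim G+1}}\frac{N^\theta}{\sqrt m}.
\end{equation}

{\rm(3)} We have $\gamma(q;c)>3/4$, and therefore
$$\gamma_2(q;c)=\theta(q;c)=\gamma(q;c),$$
for every $c$ if $q\ge3$, and for $\|c\|\in[0,0.2]\cup[0.33,0.35]\cup[0.44,0.5]$ if $q=2$. Moreover, $\gamma(2;c)>0.73$ for every $c$.}
\medskip

For the classical sequence and $N=2^k$, this gives
$$
N^{\log3/\log4}\le\sup_{\alpha,x}\Big|\sum_{n=0}^{N-1}(-1)^{S_2(n)}e(\alpha n^2+nx)\Big|\le CN^{\log3/\log4}.
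$$

The theorem leaves two questions open. First, it does not determine $\gamma_d$ for $d\ge3$. Second, in base $2$ there are parameters with $\gamma<3/4$, for example $\gamma(2;1/4)=0.7442\ldots$ \cite{FSS}. For them we obtain only $0.73<\gamma\le\gamma_2\le3/4$. The bound \eqref{main1} is still optimal for these parameters, but the example which shows this has $m$ close to $\sqrt N$.

The proof also locates the quadratic phases with large correlation. Let
$$
H_N(\alpha)=\min_{l\in\Z,\ s\ge1}\max\{s,\ N^2|2\alpha-l/s|\},
$$
where $s$ runs over the positive integers.

\begin{theorem}\label{thm:arcs}
Suppose that $\gamma=\gamma(q;c)>3/4$. There is $C=C(q)$ such that, for all $N\ge1$ and $\alpha\in\R$,
\begin{equation}\label{arcs}
\sup_x\Big|\sum_{n=0}^{N-1}t_ne(\alpha n^2+nx)\Big|\le C\Big(N^{3/4}+\frac{N^\gamma}{H_N(\alpha)^{\gamma-3/4}}\Big).
\end{equation}
For fixed $\alpha$, the left side is $o(N^\gamma)$ if and only if $\alpha$ is irrational.
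\end{theorem}

In Gelfond's problem on digit sums in residue classes, the exceptional binary parameters do no harm. We obtain the optimal error term for quadratic Weyl sums for every base and every modulus.

\begin{coro}\label{cor:res}
Let $q,\ell\ge2$ with $\gcd(\ell,q-1)=1$, and put $\kappa=\max_{0<j<\ell}\gamma(q;j/\ell)$. Uniformly in $b\in\Z$ and in real polynomials $p$ of degree at most two,
$$
\sum_{\substack{0\le n<N\\S_q(n)\equiv b\ (\ell)}}e(p(n))=\frac1\ell\sum_{0\le n<N}e(p(n))+O_q(N^\kappa).
$$
The exponent $\kappa$ cannot be lowered.
\end{coro}

For order one, estimates of $\gamma(2;c)$ can also be found in Mauduit, Rivat and S\'ark\"ozy \cite{MRS} and in Zhang, Yin and Wu \cite{ZYW}. For higher orders, Konieczny \cite{K} proved that the Gowers norms of the Thue--Morse sequence decay polynomially, which gives $\gamma_d(2;1/2)<1$. Fan and Konieczny \cite{FK} showed that $\gamma_1<1$ implies $\gamma_d<1$ for all $q$-multiplicative sequences. Shparlinski and Thuswaldner \cite{ST} gave explicit savings in degree $d\ge3$, depending on rational approximations to the leading coefficient. As far as we know, no exponent $\gamma_2(q;c)<1$ had been determined before.

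Our proof follows a mean square of the sums of length $q^j$ as $j$ decreases from $\log_qN$ to $0$. We compare it at each scale with the number of points of a certain lattice in a box. The linear span of these points changes only a bounded number of times, and this is why only a constant is lost.

Several ingredients come from elsewhere. Splitting the digits into two blocks and applying the Cauchy--Schwarz inequality is a standard device; see \cite{ST}. Bounding sums along nilpotent orbits by the Sobolev inequality and a count of close returns is in the spirit of Flaminio and Forni \cite{FF}. The expansion into vertical characters is used as in Green and Tao \cite{GT}. The threshold $3/4$ was suggested by an analogy with the theorem of Bravyi et al.\ \cite{B} on the multiplicativity of stabilizer fidelity, although we do not use that theorem.

Section \ref{sec:setting} introduces a class of phases and states a general estimate for it, Theorem \ref{thm:general}. Section \ref{sec:appl} deduces the Main Theorem and Corollary \ref{cor:res}. Theorems \ref{thm:general} and \ref{thm:arcs} are proved in Section \ref{sec:proof}. Appendix A contains two facts on convex bodies, and Appendix B contains the lower bounds for $\gamma$.

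\section{General setting of phases with a lattice of symmetries}\label{sec:setting}

Let $r\ge0$ be an integer and let
$$\A=\Z\times\R\times\R^r\subset\R^{r+2}.$$
We give $\A$ the product of the counting measure and Lebesgue measure. When $r=0$, the last variable and the integrals over it are omitted. Unless stated otherwise, the constants in $\ll$ and $\asymp$ depend only on $q$ and $r$.

\begin{definition}
Let $\Phi:\Z\times\R^r\to\mathbb{C}$ be bounded and continuous. A lattice $\Lambda$ of $\R^{r+2}$ contained in $\A$ is a \emph{lattice of symmetries} of $\Phi$ if, for every $(h,\xi,u)\in\Lambda$ and $v\in\R^r$, there is a complex number $\zeta$ of modulus one with
\begin{equation}\label{sym}
e(n\xi)\,\Phi(n+h,v+u)=\zeta\,\Phi(n,v)\qquad\text{for all }n\in\Z.
\end{equation}
\end{definition}

\subsection{Mean squares and lattice points}
Fix such a pair $\Phi,\Lambda$, and fix $N=q^k$. For $0\le j\le k$ and $(b,x,v)\in\A$, put
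$$
P_j(b,x,v)=\sum_{0\le n<q^j}t_n\,e((b+n)x)\,\Phi(b+n,v).
$$
By \eqref{sym},
$$P_j(b+h,x+\xi,v+u)=\zeta\,e(h(x+\xi))P_j(b,x,v),$$
so $|P_j|$ is $\Lambda$-periodic. By \eqref{mult},
\begin{equation}\label{rec}
P_j(b,x,v)=\sum_{0\le a<q^{j-i}}t_aP_i(b+q^ia,x,v)\qquad(i\le j).
\end{equation}
The mean squares to be estimated are
$$
E_j=\sup_{(b_0,x,v_0)\in\A}\ \sum_{\substack{b\equiv b_0\ (q^j)\\|b-b_0|\le N}}\ \int_{v_0+[-1,1]^r}|P_j(b,x,v)|^2\,dv .
$$
For a positive divisor $Q$ of $N$, define
\begin{gather*}
K_j=[-N,N]\times[-q^{-j},q^{-j}]\times[-1,1]^r,\\
B(Q,j)=\{(b,x,v)\in K_j:\ b\in Q\Z\},\\
R(Q,j)=\#\big(\Lambda\cap B(Q,j)\big),\qquad R_j=R(q^j,j).
\end{gather*}
Note that $R_0\ge R_1\ge\dots\ge R_k\ge1$.

\begin{theorem}\label{thm:general}
If $\Lambda$ is a lattice of symmetries of $\Phi$, then
$$E_k\ll N\,(R_k/R_0)^{2-2\theta}E_0 .$$
\end{theorem}

We prove this in Section \ref{sec:proof}, with the help of the next two lemmas.

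\subsection{Integrals over boxes}
For a function $P$ on $\A$, let
$$
I(P;Q,j)=\sup_{z\in\A}\int_{z+B(Q,j)}|P|^2,\qquad\text{and put}\quad I_j=I(P_j;q^j,j).
$$

\begin{lemma}\label{lem:const}
We have $I_j\asymp q^{-j}E_j$.
\end{lemma}

\begin{proof}
Clearly $I_j\le2q^{-j}E_j$. For the converse, fix a Schwartz function $\psi$ with $\int\psi(w)e(\tau w)\,dw=1$ for $0\le\tau\le1$. The trigonometric polynomial $f(x)=e(-bx)P_j(b,x,v)$ has its frequencies in $[0,q^j)$. Hence $f(x)=\int\psi(w)f(x+q^{-j}w)\,dw$, and the Cauchy--Schwarz inequality gives
$$
|P_j(b,x,v)|^2\ll q^j\int_\R\frac{|P_j(b,x',v)|^2}{1+q^{2j}(x'-x)^2}\,dx'.
$$
Sum over $b$ and integrate over $v$ as in the definition of $E_j$. Cutting $\R$ into intervals of length $2q^{-j}$, we get $E_j\ll q^jI_j$.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $|P|$ is $\Lambda$-periodic. If $Q'\mid Q\mid N$ and $j'\le j$, then
$$
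I(P;Q,j)\ll\frac{R(Q,j)}{R(Q',j')}\,I(P;Q',j').
$$
\end{lemma}

\begin{proof}
Let $B=B(Q,j)\subset B'=B(Q',j')$, and let $z\in\A$. The integral of $|P|^2$ is the same over each of the $R(Q',j')$ sets $z+\lambda+B$ with $\lambda\in\Lambda\cap B'$. These sets lie in $z+B'+B'$, which is covered by $2^{r+2}$ translates of $B'$.

A given point belongs to at most $\#(\Lambda\cap(B-B))$ of these sets. Cut $2K_j$ into $4^{r+2}$ congruent boxes by cutting each side into four. Two points of $\Lambda\cap(B-B)$ in the same box differ by a point of $\Lambda\cap B$. Thus $\#(\Lambda\cap(B-B))\le4^{r+2}R(Q,j)$, and the lemma follows.
\end{proof}

\section{Quadratic phases and two-step nilsequences}\label{sec:appl}

Here we derive the Main Theorem from Theorem \ref{thm:general}.

It suffices to prove \eqref{main1} and \eqref{main2} for sums over a block $[b,b+q^k)$ with $q^k\mid b$ and $q^k\ge m$, with $q^k$ in place of $N$ on the right. Indeed, the base $q$ expansion of $N$ cuts $[0,N)$ into blocks $[b,b+q^k)$ with $q^k\mid b$, at most $q-1$ for each $k$. The bounds for the blocks with $q^k\ge m$ sum geometrically. The other blocks form an interval of length less than $qm$. It contains at most $q$ terms of the progression, which is acceptable because $N^\theta m^{-1/2}\ge1$.

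On a block we have $t_{b+n}=t_bt_n$. So in the next two subsections $N=q^k\ge m$, and we have to bound $P_k$ for a suitable $\Phi$.

\subsection{Quadratic phases}\label{sub:quad}
Take $r=0$ and
$$
\Phi(n)=1_{n\equiv a\,(m)}\,e(\alpha n^2),\qquad
\Lambda=\{(h,\ l/m-2\alpha h):\ h\in m\Z,\ l\in\Z\}.
$$
Then \eqref{sym} holds with $\zeta=e(la/m+\alpha h^2)$. The lattice $\Lambda$ has covolume one, so $R_0\gg N$ by Lemma \ref{lem:count}. A point counted by $R_k$ has $h\in\{0,\pm N\}$. Since $m\le N$, each $h$ allows at most three values of $l$. Thus $R_k\le9$. Finally $E_0\ll N/m$. Theorem \ref{thm:general} gives
$$
|P_k(b,x)|^2\le E_k\ll N\cdot N^{2\theta-2}\cdot N/m=N^{2\theta}/m,
$$
which proves \eqref{main1}.

\subsection{Two-step nilsequences}
In this subsection, constants may also depend on $G/\Gamma$. Let $G_2=[G,G]$. By Mal'cev's theory, $G_2/(G_2\cap\Gamma)$ is a torus, and we can identify $G/G_2$ with $\R^r$ so that the image of $\Gamma$ is $\Z^r$. Write $\bar g\in\R^r$ for the image of $g\in G$. Fix a smooth map $\rho:\R^r\to G$ with $\overline{\rho(v)}=v$ and $\rho(0)=1$.

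Fix also a basis of the Lie algebra of $G$. Its elements act on functions by $XF(y)=\frac{d}{dt}F(\exp(tX)y)|_{t=0}$. We take $\|F\|_{C^s}$ to be the maximum of $\|\mathcal XF\|_\infty$ over all products $\mathcal X$ of at most $s$ basis elements.

Suppose first that $F$ has a vertical character. This means that $F(zy)=\chi(z)F(y)$ for $z\in G_2$, where $\chi$ is a character of $G_2/(G_2\cap\Gamma)$. Write $y=g_0\Gamma$ and put
$$
\Phi(n,v)=1_{n\equiv a\,(m)}\,e(\alpha n^2)\,F(\rho(v)g^ny).
$$
The commutator $[g_1,g_2]=g_1g_2g_1^{-1}g_2^{-1}$ is multiplicative in each variable and depends only on $\bar g_1,\bar g_2$. So there is $\omega\in\R^r$ such that $\chi([\eta,g])=e(\omega\cdot\bar\eta)$ for all $\eta\in\Gamma$. We claim that
$$
\Lambda=\{(h,\ l/m-2\alpha h-\omega\cdot\lambda,\ \lambda-h\bar g):\ h\in m\Z,\ l\in\Z,\ \lambda\in\Z^r\}
$$
is a lattice of symmetries of $\Phi$.

Choose $\eta\in\Gamma$ with $\bar\eta=\lambda$, and let $u=\lambda-h\bar g$. Then $\rho(v+u)g^h=z\rho(v)\eta$ for some $z\in G_2$ which does not depend on $n$. Also
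$$\eta g^ng_0\Gamma=[\eta,g]^n[\eta,g_0]\,g^ng_0\Gamma .$$
Consequently
$$
F(\rho(v+u)g^{n+h}y)=\chi(z[\eta,g_0])\,e(n\,\omega\cdot\lambda)\,F(\rho(v)g^ny).
$$
Together with the computation in Subsection \ref{sub:quad}, this proves the claim.

The parametrization of $\Lambda$ is triangular in the order $h,\lambda,l$. It shows that $\Lambda$ has covolume one and that $R_k\le3^{r+2}$. As before, $R_0\gg N$ and $E_0\ll\|F\|_\infty^2N/m$. Theorem \ref{thm:general} yields
\begin{equation}\label{L2}
\int_{[-1,1]^r}|P_k(b,x,v)|^2\,dv\ll\|F\|_\infty^2\,N^{2\theta}/m .
\end{equation}
For any $y'\in G/\Gamma$, a derivative in $v$ of order at most $r$ of $F(\rho(v)y')$ is a linear combination of the functions $(\mathcal XF)(\rho(v)y')$, with $\mathcal X$ of length at most $r$. The coefficients are smooth functions of $v$ alone. Since $G_2$ is central, each $\mathcal XF$ has the vertical character $\chi$, and \eqref{L2} applies to it. The Sobolev inequality on $[-1,1]^r$ now gives
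\begin{equation}\label{point}
|P_k(b,x,0)|\ll\|F\|_{C^r}N^\theta m^{-1/2}.
\end{equation}

For general $F$, let $d=\dim G_2$ and index the characters $\chi$ by $\Z^d$. We have $F=\sum_\chi F_\chi$, where
$$F_\chi(y)=\int_{G_2/(G_2\cap\Gamma)}F(zy)\overline{\chi(z)}\,dz .$$
Integration by parts gives $\|F_\chi\|_{C^r}\ll(1+|\chi|)^{-d-1}\|F\|_{C^{r+d+1}}$. Since $r+d=\dim G$, summing \eqref{point} over $\chi$ proves \eqref{main2}.

\subsection{Optimality and end of the proof of the Main Theorem}
Taking $m=1$ and $\alpha=0$ shows that the exponent in \eqref{main1} cannot be smaller than $\gamma$.

Next let $M=q^l$, $N=M^2$, $m=M-1$ and $a=\alpha=x=0$. The multiples of $m$ in $[0,N)$ are the numbers $um$ with $0\le u\le M+1$. For $1\le u\le M$ we have
$$um=(u-1)M+(M-u).$$
The $l$-digit numbers $u-1$ and $M-u$ have complementary digits, so $S_q(um)=l(q-1)$. The sum in \eqref{main1} therefore has modulus at least $M-2$, which is asymptotic to $N^{3/4}m^{-1/2}$. So the exponent cannot be smaller than $3/4$ either. This completes part (1).

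Part (1) gives $\gamma\le\gamma_2\le\theta$. Part (3) thus follows from the lower bounds for $\gamma$ in Proposition \ref{prop:lower}. \qed

\subsection{Proof of Corollary \ref{cor:res}}
The error term equals
$$
\frac1\ell\sum_{0<j<\ell}e(-jb/\ell)\sum_{n<N}t_n^{(q;j/\ell)}e(p(n)),
$$
which is $O_q(N^{\max(\kappa,3/4)})$ by \eqref{main1}. Part (3) of the Main Theorem shows that $\kappa>3/4$. For $q\ge3$ this is immediate. For $q=2$, use $c=1/2$ if $\ell\in\{2,4\}$ and $c=1/\ell$ otherwise.

Conversely, for $0<j<\ell$, the polynomial $\sigma_N(x)$ with parameter $c=j/\ell$ is the sum over $b$ modulo $\ell$ of $e(jb/\ell)$ times the error term for $p(n)=nx$. Hence no exponent below $\kappa$ is admissible. \qed

\section{Lattice points control the mean squares}\label{sec:proof}

We return to the setting of Section \ref{sec:setting}. By Lemma \ref{lem:const}, Theorem \ref{thm:general} is equivalent to
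\begin{equation}\label{goal}
I_k\ll(R_k/R_0)^{2-2\theta}I_0 .
\end{equation}
There are two ways of bounding $I_j$ by $I_i$ for $i<j$. We can enlarge the range of $x$ and use orthogonality. Or we can let $b$ run over a finer progression and use \eqref{linear}. Lemma \ref{lem:compare} gives the cost of each enlargement. We shall cut $\{0,\dots,k\}$ into boundedly many ranges, in each of which one of the two ways is good enough.

\subsection{Two ways of changing the scale}

\begin{lemma}\label{lem:conv}
Let $Y$ be a power of $q$, let $1\le D\le Y$ be an integer, and let $f\in\ell^2(\Z)$. Then
$$
\sum_{n\in\Z}\Big|\sum_{0\le a<Y}t_af(Dn+a)\Big|^2\ll D\,(Y/D)^{2\theta}\|f\|_2^2 .
$$
\end{lemma}

\begin{proof}
Let $D_0$ be the largest power of $q$ not exceeding $D$, and put
$$f_1(n)=\sum_{0\le a<Y/D_0}t_af(n+D_0a).$$
Plancherel's theorem and \eqref{linear} give $\|f_1\|_2\le C_0(Y/D_0)^\theta\|f\|_2$. By \eqref{mult}, the inner sum in the lemma equals $\sum_{0\le a<D_0}t_af_1(Dn+a)$. The integers $Dn+a$ with $0\le a<D_0$ are distinct. By the Cauchy--Schwarz inequality, the left side is therefore at most $D_0\|f_1\|_2^2$. Since $D_0\asymp D$, the lemma follows.
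\end{proof}

\begin{prop}\label{prop:two}
Let $0\le i<j\le k$ and $Y=q^{j-i}$. Then
\begin{equation}\label{way1}
I_j\ll\frac{R_j}{R(q^j,i)}\,I_i .
\end{equation}
Moreover, for every positive divisor $D$ of $Y$,
\begin{equation}\label{way2}
I_j\ll\frac{R_j}{R(q^iD,j)}\,(Y/D)^{2\theta-1}I_i .
\end{equation}
\end{prop}

\begin{proof}
Fix $(b_0,x_0,v_0)\in\A$, and let
$$\mathcal B=\{b\in b_0+q^i\Z:\ -N\le b-b_0<2N\}.$$
This set is covered by two of the ranges of summation in the definition of $E_i$. So for every $x$,
\begin{equation}\label{window}
\sum_{b\in\mathcal B}\int_{v_0+[-1,1]^r}|P_i(b,x,v)|^2\,dv\le2E_i .
\end{equation}

We first prove \eqref{way1}. The function $\psi(w)=2(\sin w/w)^2$ is nonnegative and integrable, is at least $1$ on $[-1,1]$, and satisfies $\int\psi(w)e(\tau w)\,dw=0$ for $|\tau|\ge1$. Put $\Psi(x)=\psi(q^i(x-x_0))$.

As a function of $x$, the term with index $a$ in \eqref{rec} has its frequencies in $[b+q^ia,\,b+q^i(a+1))$. Two terms whose indices differ by at least $2$ are therefore orthogonal in $L^2(\R,\Psi\,dx)$. Hence
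$$
\int_{|x-x_0|\le q^{-i}}|P_j(b,x,v)|^2dx\le3\sum_{0\le a<Y}\int_\R|P_i(b+q^ia,x,v)|^2\,\Psi(x)\,dx .
$$
Sum over $b\equiv b_0\pmod{q^j}$ with $|b-b_0|\le N$, and integrate over $v$. The numbers $b+q^ia$ are distinct elements of $\mathcal B$. By \eqref{window} and Lemma \ref{lem:const},
$$I(P_j;q^j,i)\ll q^{-i}E_i\ll I_i .$$
Lemma \ref{lem:compare} now gives \eqref{way1}.

For \eqref{way2}, fix $x$ and $v$. Put $f(n)=P_i(b_0+q^in,x,v)$ if $b_0+q^in\in\mathcal B$, and $f(n)=0$ otherwise. By \eqref{rec},
$$
P_j(b_0+q^iDn,x,v)=\sum_{0\le a<Y}t_af(Dn+a)\qquad\text{if }|q^iDn|\le N .
$$
Apply Lemma \ref{lem:conv}, and integrate over $v\in v_0+[-1,1]^r$ and $|x-x_0|\le q^{-j}$. By \eqref{window} and Lemma \ref{lem:const},
$$
I(P_j;q^iD,j)\ll q^{-j}D(Y/D)^{2\theta}E_i\ll(Y/D)^{2\theta-1}I_i .
$$
Lemma \ref{lem:compare} gives \eqref{way2}.
\end{proof}

\subsection{Division of the scales}
Let $W_j\subset\R^{r+2}$ be the linear span of $\Lambda\cap B(q^j,j)$. These spaces decrease as $j$ increases. So $\{0,\dots,k\}$ is a union of at most $r+3$ maximal intervals on which $W_j$ is constant. For such an interval, with $W_j=W$, put
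$$
\delta=\max\{|x|:\ (b,x,v)\in W\cap K_0\}\in[0,1].
$$
Cut the interval into the part where $q^{-j}\ge\delta$ and the part where $q^{-j}<\delta$. Call the nonempty parts \emph{ranges}.

List the endpoints of all ranges in increasing order. The list runs from $0$ to $k$ and has at most $4(r+3)$ members. Two consecutive members $i<j$ fall under one of the following cases.
\smallskip

\emph{Case I.} They belong to the same range, and $q^{-j}\ge\delta$.

\emph{Case II.} They belong to the same range, and $q^{-i}<\delta$.

\emph{Case III.} They belong to different ranges, so that $j=i+1$.
\smallskip

Put $Y=q^{j-i}$. In each case we shall find a number $\Delta_{ij}$ such that
\begin{equation}\label{step}
I_j\ll(R_j/R_i)^{1/2}\Delta_{ij}^{2\theta-3/2}I_i,\qquad 1\le\Delta_{ij}\ll R_i/R_j .
\end{equation}
Since $\theta\ge3/4$, this implies $I_j\ll(R_j/R_i)^{2-2\theta}I_i$. Combining these boundedly many inequalities proves \eqref{goal}, and hence Theorem \ref{thm:general}.

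In Cases I and II we can count the lattice points. The first coordinates of the points of $\Lambda\cap W$ form a group $s\Z$, with $s\ge0$. The points whose first coordinate is divisible by $Q$ form a sublattice $L_Q$ of $\Lambda\cap W$, of index $Q/\gcd(s,Q)$. Here $\gcd(0,Q)=Q$.

Suppose that $q^i\mid Q\mid q^j$ and $i\le l\le j$. Then
$$B(q^j,j)\subset B(Q,l)\subset B(q^i,i).$$
Hence $\Lambda\cap B(Q,l)$ spans $W$ and equals $L_Q\cap K_l$. Lemma \ref{lem:count}, applied in $W$, gives
\begin{equation}\label{count}
R(Q,l)\asymp V_l\,\frac{\gcd(s,Q)}{Q},\qquad\text{where}\quad V_l=\frac{\vol_W(W\cap K_l)}{\covol_W(\Lambda\cap W)} .
\end{equation}
If $W=\{0\}$, this holds with $V_l=1$.

\subsection{Proof of \eqref{step} in Case I}
Here $W\cap K_i=W\cap K_j$, so $V_i=V_j$. Take
$$
D=\frac{\gcd(s,q^j)}{\gcd(s,q^i)},\qquad\Delta_{ij}=Y/D .
$$
The integer $q^iD$ is the least common multiple of $q^i$ and $\gcd(s,q^j)$. It follows that $D\mid Y$ and $\gcd(s,q^iD)=\gcd(s,q^j)$. By \eqref{count},
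$$
\frac{R_j}{R(q^iD,j)}\asymp\frac1{\Delta_{ij}}\asymp\frac{R_j}{R_i}.
$$
So \eqref{way2} gives $I_j\ll\Delta_{ij}^{2\theta-2}I_i$, which is \eqref{step}.

\subsection{Proof of \eqref{step} in Case II}
Lemma \ref{lem:slab}, applied to $W\cap K_0$ and the coordinate $x$, gives $V_i\asymp YV_j$. By \eqref{count},
$$
\frac{R_j}{R(q^j,i)}\asymp\frac1Y,\qquad
\frac{R_j}{R_i}\asymp\frac1{Y^2}\,\frac{\gcd(s,q^j)}{\gcd(s,q^i)}\ge\frac1{Y^2}.
$$
So \eqref{way1} gives $I_j\ll Y^{-1}I_i\ll(R_j/R_i)^{1/2}I_i$. This is \eqref{step} with $\Delta_{ij}=1$.

\subsection{Proof of \eqref{step} in Case III}
By \eqref{way1}, $I_j\ll I_i$. Cut $B(q^i,i)$ according to the residue of $b$ modulo $q^{i+1}$, halve the ranges of $b$ and of each coordinate of $v$, and cut the range of $x$ into $2q$ equal parts. This gives $O(1)$ pieces, and two points of the same piece differ by a point of $B(q^j,j)$. Hence $R_i\ll R_j$, and \eqref{step} holds with $\Delta_{ij}=1$.

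The proof of Theorem \ref{thm:general} is complete. \qed

\subsection{Proof of Theorem \ref{thm:arcs}}
Now $\theta=\gamma$. First let $N=q^k$, and take $\Phi$ and $\Lambda$ from Subsection \ref{sub:quad} with $m=1$. Let $\Delta$ be the product of the numbers $\Delta_{ij}$ coming from Case I. Combining the inequalities \eqref{step}, we obtain
\begin{equation}\label{refined}
|P_k(b,x)|^2\ll N(R_k/R_0)^{1/2}\Delta^{2\gamma-3/2}E_0\ll N^{3/2}\Delta^{2\gamma-3/2}.
\end{equation}

If $\dim W=2$, then $\delta=1$ and Case I does not occur. If $s=0$, then $\Delta_{ij}=1$. Also, at most one of the distinct spaces $W$ is a line. Thus, if $\Delta>1$, then $\Delta=\Delta_{ij}$ for a single pair $i<j$. For this pair, $\Lambda\cap W$ is generated by a vector $(s,\,l-2\alpha s)$ with $s\ge1$ and $l\in\Z$.

A nonzero multiple of this vector lies in $B(q^j,j)$, so $\lcm(s,q^j)\le N$. Therefore
$$\Delta\le\frac{q^j}{\gcd(s,q^j)}\le\min\{q^j,\ N/s\}.$$
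Moreover $\delta=\min\{1,\,N|2\alpha-l/s|\}$ and $\delta\le q^{-j}<1$. Hence $N|2\alpha-l/s|\le1/\Delta$. These inequalities give $H_N(\alpha)\le N/\Delta$. In all cases, then, $\Delta\le\max\{1,N/H_N(\alpha)\}$.

For general $N$, cut $[0,N)$ into blocks as in Section \ref{sec:appl}. If $q^k\le N$, then $H_{q^k}(\alpha)\ge(q^k/N)^2H_N(\alpha)$. By \eqref{refined}, a block of length $q^k$ contributes
$$
\ll q^{3k/4}\,(N/q^k)^{\gamma-3/4}\max\{1,N/H_N(\alpha)\}^{\gamma-3/4}.
$$
Since $\gamma-3/4\le1/4$, these bounds sum geometrically, and \eqref{arcs} follows.

If $\alpha$ is irrational, then $H_N(\alpha)\to\infty$, so the left side of \eqref{arcs} is $o(N^\gamma)$. If $\alpha$ is rational, the periodic sequence $e(-\alpha n^2)$ is a finite linear combination of linear phases. The left side of \eqref{arcs} is then $\gg_\alpha\|\sigma_N\|_\infty$, which is at least $N^\gamma$ for $N=q^k$. \qed

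\section{Appendix A: Convex bodies and lattice points}

The following two facts are classical. In both, $K$ is a compact convex body, symmetric about the origin, in a Euclidean space $W$ of dimension $d\ge1$.

\begin{lemma}\label{lem:count}
Let $L$ be a lattice of $W$. Then
$$\#(L\cap K)\ge2^{-d}\vol K/\covol L .$$
If $L\cap K$ spans $W$, then also $\#(L\cap K)\le(d+1)^d\vol K/\covol L$.
\end{lemma}

\begin{proof}
By averaging, some translate of $\frac12K$ contains at least $2^{-d}\vol K/\covol L$ points of $L$. Subtracting one of them from all of them gives the first bound.

For the second, choose $d$ independent vectors in $L\cap K$. The parallelepiped they span lies in $dK$ and contains a measurable fundamental domain $\mathcal F$ of $L$. The sets $\lambda+\mathcal F$ with $\lambda\in L\cap K$ are disjoint subsets of $(d+1)K$.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $f$ be a linear form with $\delta=\max_K|f|>0$. For $0<\eta\le\delta$,
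$$\vol\big(K\cap\{|f|\le\eta\}\big)\asymp_d(\eta/\delta)\vol K .$$
\end{lemma}

\begin{proof}
The case $d=1$ is clear. For $d\ge2$, let $A(\tau)$ be the $(d-1)$-dimensional volume of $K\cap\{f=\tau\}$. The Brunn--Minkowski inequality and the symmetry of $K$ give $A(\tau)\le A(0)$. Convexity gives $A(\tau)\ge(1-|\tau|/\delta)^{d-1}A(0)$ for $|\tau|\le\delta$. Hence $\int_{-\eta}^\eta A\asymp_d\eta A(0)$. Comparing with the case $\eta=\delta$ proves the lemma.
\end{proof}

\section{Appendix B: Lower bounds for $\gamma(q;c)$}

\begin{prop}\label{prop:lower}
We have $\gamma(q;c)>3/4$ if $q\ge3$, and also if $q=2$ and $\|c\|\in[0,0.2]\cup[0.33,0.35]\cup[0.44,0.5]$. For every $c$ we have $\gamma(2;c)>0.73$.
\end{prop}

\begin{proof}
Let $\varphi(y)=|\sin\pi qy/\sin\pi y|$. As in \cite{FSS}, we use the product formula
\begin{equation}\label{product}
|\sigma_{q^k}(x)|=\prod_{j=0}^{k-1}\varphi(q^jx+c),
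\end{equation}
which follows from \eqref{mult}. The even function $\log\varphi$ is concave on $(-1/q,1/q)$, because
$$(\log\varphi)''(y)=\pi^2\Big(\frac1{\sin^2\pi y}-\frac{q^2}{\sin^2\pi qy}\Big)\le0 .$$

Suppose that $q\ge6$. Every point of $\R/\Z$ has a preimage under $x\mapsto qx$ in the arc $\|x+c\|\le1/(2q)$. On this arc, $\varphi(x+c)\ge1/\sin(\pi/(2q))$. Taking $k$ successive preimages in \eqref{product} and letting $k\to\infty$, we find
$$q^\gamma\ge\frac1{\sin(\pi/(2q))}.$$
For $q\ge7$, the right side exceeds $2q/\pi>q^{3/4}$. For $q=6$, it exceeds $3.86$, whereas $6^{3/4}<3.84$.

Suppose now that $2\le q\le5$. Complex conjugation and the congruence $S_q(n)\equiv n\pmod{q-1}$ give
$$\gamma(q;c)=\gamma(q;-c)=\gamma\big(q;c+\tfrac1{q-1}\big).$$
So we may assume that $0\le c\le\frac1{2(q-1)}$. Let $u$ have period $p$ under $x\mapsto qx\bmod1$, let $u_0,\dots,u_{p-1}\in[0,1)$ be its orbit, and put
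$$\Pi(c)=\prod_{j=0}^{p-1}\varphi(c-u_j).$$
Taking $x=-u$ in \eqref{product} gives $q^{p\gamma}\ge\Pi(c)$.

In each row of Table \ref{tab}, we have $|c-u_j|<1/q$ for all $j$ and all $c\in[c_-,c_+]$. Thus $\log\Pi$ is concave on this interval, and $\Pi$ attains its minimum at an endpoint. Both endpoint values exceed $q^{p\tau}$, so $\gamma(q;c)>\tau$ on the whole interval. The rows cover all the required parameters.
\end{proof}

\begin{table}[htb]
\caption{Periodic orbits giving $\gamma(q;c)>\tau$ on $[c_-,c_+]$. The entries for $\Pi$ are lower bounds, and those for $q^{p\tau}$ are upper bounds.}\label{tab}
\small
\begin{tabular}{@{}cclcclll@{}}
\toprule
$q$&$\tau$&$[c_-,c_+]$&$u$&$p$&$\Pi(c_-)$&$\Pi(c_+)$&$q^{p\tau}$\\
\midrule
5&3/4&$[0,\,0.09]$&0&1&5&3.53&3.35\\
 & &$[0.09,\,1/8]$&1/24&2&12.0&13.9&11.19\\
\midrule
4&3/4&$[0,\,0.11]$&0&1&4&2.89&2.83\\
 & &$[0.11,\,0.13]$&1/63&3&26.7&26.5&22.63\\
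 & &$[0.13,\,1/6]$&1/15&2&8.58&9.47&8\\
\midrule
3&3/4&$[0,\,0.13]$&0&1&3&2.36&2.28\\
 & &$[0.13,\,0.16]$&1/80&4&30.2&29.3&27\\
 & &$[0.16,\,0.2]$&1/26&3&12.7&12.3&11.85\\
 & &$[0.2,\,1/4]$&1/8&2&5.30&5.82&5.20\\
\midrule
2&3/4&$[0,\,0.18]$&0&1&2&1.688&1.682\\
 & &$[0.18,\,0.2]$&1/63&6&22.9&22.9&22.63\\
 & &$[0.33,\,0.35]$&1/7&3&4.78&4.78&4.76\\
 & &$[0.44,\,1/2]$&1/3&2&2.85&3&2.83\\
\midrule
2&0.73&$[0.2,\,0.25]$&1/31&5&13.1&12.8&12.56\\
 & &$[0.25,\,0.3]$&1/15&4&7.87&7.60&7.57\\
 & &$[0.3,\,0.38]$&1/7&3&4.62&4.63&4.57\\
 & &$[0.38,\,0.425]$&5/31&5&12.6&12.7&12.56\\
 & &$[0.425,\,0.44]$&1/3&2&2.78&2.85&2.76\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
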